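\documentclass[]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dft}{def}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\ang}{\angle^{\wedge}}
\newcommand{\ext}{\textstyle\bigwedge^{c_0}\mfg}

\title{A short proof of the quantified local-to-global principle\\ for Morse quasigeodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

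\begin{document}

\maketitle

\begin{abstract}
Kapovich, Leeb and Porti proved that a sequence in a symmetric space of noncompact type is a Morse quasigeodesic as soon as all its pieces of some large length are, and Riestenberg made this length explicit. Both proofs straighten the sequence by passing to midpoints and then analyze straight sequences. We give a direct proof, consisting of three lemmas of linear algebra and one induction. It applies to every symmetric space of noncompact type and every face type, and it gives a closed formula for the length.
\end{abstract}

\section{Introduction}

Anosov representations \cite{Lab06,GW12} are the higher rank counterpart of convex cocompact representations. Kapovich, Leeb and Porti \cite{KLP14,KLP17} characterized them as the representations of word hyperbolic groups whose orbit maps send geodesics to \textit{Morse quasigeodesics} in the symmetric space $\X$. These are the quasigeodesics each of whose finite pieces stays near a diamond joining its ends. The same authors showed that this property can be checked on pieces of bounded length \cite{KLP14,KLP25}, and deduced that the Anosov property is stable and semidecidable. Their bound on the length comes from compactness arguments. Riestenberg \cite{Rie25} replaced those arguments with estimates and obtained an explicit bound.

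The purpose of this paper is to give a short proof of the explicit statement. We give $\X$ the metric induced by the Killing form and fix a face type $\tau_{mod}$. We write $-\kappa_0^2$ for the minimum of the sectional curvature and $c_0$ for the dimension of the flag manifold of type $\tau_{mod}$. The remaining terms are defined in Section \ref{section background}.

\begin{thm}[{Cf.\ \cite[Theorem 7.18]{KLP14}, \cite[Theorems 1.1 and 5.6]{Rie25}}]\label{main}
Let $0<\alpha_{new}<\alpha_0$, let $D,c_2,c_4\ge 0$ and let $c_1,c_3>0$. Choose a real number
\begin{equation}\label{ell}
\ell \ge 2D+\max\left\{ \frac{4\sqrt{2c_0}\,D+\log(5/\alpha_0)}{\alpha_0},\ \frac{2(\kappa_0+\alpha_0)(D+1)}{\alpha_0-\alpha_{new}} \right\}
\end{equation}
and integers $k\ge c_1(\ell+c_2)$ and $L\ge 2k$. Then every $L$-local $(\alpha_0,\tau_{mod},D)$-Morse $(c_1,c_2,c_3,c_4)$-quasigeodesic in $\X$ is an $(\alpha_{new},\tau_{mod},D')$-Morse $(c_1',c_2',c_3',c_4')$-quasigeodesic, where
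\[
D'=D+\frac{c_3k+1}{2}+c_4,\qquad c_1'=\frac{\kappa_0k}{\alpha_{new}\ell},\qquad c_2'=\frac{k}{c_1'}+2D',\qquad c_3'=c_3+\frac{c_4}{L},\qquad c_4'=c_4 .
\]
\end{thm}

The face $\tau_{mod}$ need not be invariant under the opposition involution. For $D\ge1$, the scale $2k$ can be taken smaller than any scale provided by \cite{Rie25}, with no loss in the global constants; see Section \ref{section applications}.

The proofs in \cite{KLP14,KLP25,Rie25} have two stages. The first shows that the midpoints of long chords of a Morse quasigeodesic form a sequence whose $\zeta$-angles are close to $\pi$. The second shows that such a straight sequence follows a parallel set. To quantify them, \cite{Rie25} estimates the Hessian of a height function on the flag manifold, the lengths of curves in orbits of compact and unipotent subgroups, and the third derivatives of Busemann functions. The sequel \cite{Rie24} sharpens the second stage for the projective type in $\SL(d,\R)$ and $\SL(d,\mathbb{C})$, and obtains a practical criterion in that case.

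Our proof uses none of these estimates, and no midpoints or $\zeta$-angles. Each point of $\X$ defines a Euclidean norm on the Lie algebra $\mfg$, and each ideal simplex $\tau$ defines a nilpotent subalgebra $\mfn_\tau$. The \textit{defect} of $\tau$ along a segment measures how far the volume growth of $\mfn_\tau$ falls short of the largest possible growth. Moving the ends of the segment by $D$ changes the defect by at most a constant times $D$. On the other hand, along a long regular segment, bounded defect forces $\tau$ to be exponentially close to the backward simplex of the segment, as seen from its far end. This in turn makes the defect small along the next segment. So the error $D$ is absorbed at each step, and the sequence never has to be straightened. Running the argument in both directions produces the parallel set.

Several ingredients come from earlier work. The outline of propagating a simplex along the sequence and then projecting to a parallel set is that of \cite[Section 7]{KLP14}, and the comparison of the norms on $\mfg$ at different points appears in \cite[Section 4.1]{Rie25}. The mechanism of our induction, that a large singular value gap absorbs a bounded misalignment, is the one behind the avalanche principle of Goldstein and Schlag \cite{GS01} and Duarte and Klein \cite{DK16}. See \cite{Ore19,Pen24} for its interpretation as a local-to-global principle. Parts 1 and 2 of Lemma \ref{contraction} are standard singular value inequalities of the kind collected in \cite[Appendix A]{BPS19}, and the passage to an exterior power is the usual Pl\"ucker embedding \cite{GW12,BPS19}. Lemma \ref{cones} is related to the description of the root pseudometric by Busemann functions in \cite{Rie24}. Lemma \ref{parallel} is an explicit form of the comparison between Gromov products and distances to parallel sets in \cite[Section 8]{BPS19}; an exact formula in the projective case is in \cite{Rie24}. Our contribution is to combine these ideas into a direct proof. We quote only the basic structure theory listed in Section \ref{section background} and the Poincar\'e--Birkhoff--Witt theorem. In particular, we do not use the higher rank Morse Lemma \cite{KLP18,BPS19}, the convexity of Weyl cones, or the vector-valued triangle inequality.

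Sections \ref{section notation} and \ref{section background} contain notation and background. We prove the three lemmas in Section \ref{section estimates} and Theorem \ref{main} in Section \ref{section local to global}. Section \ref{section applications}, which is not needed for the proof, compares the constants with those of \cite{Rie25}.

\section{Notation}\label{section notation}

Our notation mostly agrees with \cite{Rie25}.

\begin{enumerate}
\item $\X$ is a symmetric space of noncompact type, $G$ is the identity component of its isometry group, $\mfg$ is the Lie algebra of $G$, and $B$ is the Killing form.
\item For $p\in\X$, we write $S_p$ for the geodesic symmetry at $p$, $\vartheta_p$ for the induced Cartan involution of $\mfg$, and $\mfp_p$ for its $(-1)$-eigenspace.
\item The inner product $B_p(Y,Y')=-B(\vartheta_pY,Y')$ on $\mfg$ has norm $|\cdot|_p$. The metric on $\X$ is normalized by $d(p,e^Ap)=|A|_p$ for $A\in\mfp_p$.
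\item $\kappa_0$ is the largest value of a restricted root on a unit vector.
\item Two ideal simplices have the same \textit{type} if they lie in the same $G$-orbit. The nilpotent subalgebra of a simplex $\tau$ is $\mfn_\tau$, see Section \ref{section simplices}. We set $c_0=\dim\mfn_\tau$ for $\tau$ of type $\tau_{mod}$.
\item Every simplex we consider has type $\tau_{mod}$ or is antipodal to one that does, so $\dim\mfn_\tau=c_0$ throughout. We write $v_\tau$ for any vector spanning the line $\bigwedge^{c_0}\mfn_\tau$ in $\ext$.
\end{enumerate}

\section{Background on symmetric spaces}\label{section background}

The facts recalled here can be found in \cite[Chapter 2]{Ebe96} and \cite[Section 2]{KLP17}.

\subsection{Norms on $\mfg$ and on its exterior power}

We extend $B$ and $B_p$ to $\ext$ by Gram determinants, and let $\mfg$ act on $\ext$ by derivations. Then $\vartheta_p$ acts on $\ext$ as a $B_p$-isometry, and $|B(v,w)|=|B_p(\vartheta_pv,w)|$. On both $\mfg$ and $\ext$, an element $A\in\mfp_p$ acts by a $B_p$-symmetric operator that anticommutes with $\vartheta_p$, and
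\begin{equation}\label{norm}
|v|_{e^Ap}=|e^{-A}v|_p .
\end{equation}

The eigenvalues of $\ad A$ on $\mfg$ are at most $\kappa_0|A|_p$ in absolute value. They are symmetric about $0$, so the squares of the positive ones sum to $|A|_p^2/2$. In particular $\kappa_0<1$. An eigenvalue of $A$ on $\ext$ is a sum of $c_0$ eigenvalues of $\ad A$, so by the Cauchy--Schwarz inequality its absolute value is at most $\sqrt{c_0/2}\,|A|_p$. Hence, for nonzero $Y\in\mfg$ and $v\in\ext$,
\begin{equation}\label{lipschitz}
p\mapsto\log|Y|_p \text{ is $\kappa_0$-Lipschitz},\qquad p\mapsto\log|v|_p \text{ is $\sqrt{c_0/2}$-Lipschitz}.
\end{equation}

\subsection{Ideal simplices and parallel sets}\label{section simplices}

The maximal flats through $p$ are the sets $F=e^{\mfa}p$, where $\mfa\subset\mfp_p$ is a maximal abelian subspace. The restricted root space decomposition $\mfg=\mfg_0\oplus\bigoplus_\alpha\mfg_\alpha$ of $\mfa$ is $B_q$-orthogonal for every $q\in F$. We have $\vartheta_p\mfg_\alpha=\mfg_{-\alpha}$, and $B(\mfg_\alpha,\mfg_\beta)=0$ unless $\alpha+\beta=0$.

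The kernels of the roots divide the ideal boundary $\partial F$, which is the unit sphere of $\mfa$, into simplices. A simplex $\tau\subset\partial F$ is determined by the set $\Lambda_\tau^+$ of roots that are positive on its interior. We put $\mfn_\tau=\bigoplus_{\alpha\in\Lambda_\tau^+}\mfg_\alpha$. We will use the following facts.
\begin{itemize}
\item[(S1)] The subalgebra $\mfn_\tau$ does not depend on $F$. It is an ideal in the Lie algebra $\mfq_\tau$ of the stabilizer of $\tau$. For $g\in G$ and $p\in\X$ we have $\Ad(g)\mfn_\tau=\mfn_{g\tau}$, $\vartheta_p\mfn_\tau=\mfn_{S_p\tau}$ and $\mfg=\mfn_{S_p\tau}\oplus\mfq_\tau$.
\item[(S2)] Any two simplices lie in the boundary of a common maximal flat.
\item[(S3)] Simplices $\tau_-,\tau_+$ are \textit{antipodal} if $S_p\tau_+=\tau_-$ for some $p$. The set of all such $p$ is the \textit{parallel set} $P(\tau_-,\tau_+)$. It is a complete totally geodesic submanifold, with normal space $\{U-\vartheta_pU\mid U\in\mfn_{\tau_+}\}$ at $p$. Any two of its points lie in a maximal flat whose boundary contains $\tau_-$ and $\tau_+$.
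\end{itemize}

\subsection{Weyl cones, diamonds and Morse quasigeodesics}

For $\alpha_0>0$, the \textit{Weyl cone} $V(p,\st(\tau),\alpha_0)$ consists of the points $e^Ap$, where $e^{\mfa}p$ is a maximal flat with $\tau$ in its boundary and $A\in\mfa$ satisfies
\[
\alpha(A)\ge\alpha_0|A|_p\quad\text{for all }\alpha\in\Lambda_\tau^+ .
\]
It is contained in $P(S_p\tau,\tau)$. Suppose that $\tau_+$ has type $\tau_{mod}$ and that $q\ne p$ lies in $V(p,\st(\tau_+),\alpha_0)$. Then $\tau_+$ and $\tau_-=S_p\tau_+$ are determined by $p$ and $q$, and they define the \textit{diamond}
\[
\diamondsuit_{\alpha_0}(p,q)=V(p,\st(\tau_+),\alpha_0)\cap V(q,\st(\tau_-),\alpha_0)\subset P(\tau_-,\tau_+).
\]
Diamonds are closed, and they grow when $\alpha_0$ decreases. The cones of type $\tau_{mod}$ and parameter $\alpha_0$ are all congruent. We assume that they are not single points, since otherwise there are no diamonds and nothing to prove. In particular $\alpha_0\le\kappa_0<1$.

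\begin{defn}
Let $(x_n)$ be a sequence in $\X$, indexed by a finite or infinite interval of integers.
\begin{enumerate}
\item It is a $(c_1,c_2,c_3,c_4)$-\textit{quasigeodesic} if $(m-n)/c_1-c_2\le d(x_n,x_m)\le c_3(m-n)+c_4$ for all $n\le m$.
\item It is $(\alpha_0,\tau_{mod},D)$-\textit{Morse} if for all $n\le m$ there is a diamond $\diamondsuit_{\alpha_0}(p,q)$ with $d(p,x_n)\le D$ and $d(q,x_m)\le D$ that passes within $D$ of each of $x_n,\dots,x_m$.
\item It has these properties $L$-\textit{locally} if every piece $x_n,\dots,x_m$ with $m-n\le L$ has them.
\end{enumerate}
\end{defn}

\section{Estimates}\label{section estimates}

We prove three lemmas. The first recognizes Weyl cones by the growth of vectors in $\mfn_\tau$. The second relates growth to angles between simplices, and the third relates these angles to parallel sets.

\subsection{Weyl cones in terms of growth}

For a simplex $\tau$ and $p,q\in\X$, define
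\[
\gamma_\tau(p,q)=\min_{0\ne U\in\mfn_\tau}\log\frac{|U|_q}{|U|_p}.
\]
By \eqref{lipschitz}, $\gamma_\tau$ is $\kappa_0$-Lipschitz in each variable and $\gamma_\tau(p,q)\le\kappa_0d(p,q)$. It is clearly superadditive:
\begin{equation}\label{superadditive}
\gamma_\tau(p,r)\ge\gamma_\tau(p,q)+\gamma_\tau(q,r).
\end{equation}

\begin{lem}\label{cones}
For $p,q\in P(\tau_-,\tau_+)$ and any $\alpha_0>0$,
\[
q\in V(p,\st(\tau_+),\alpha_0)\iff\gamma_{\tau_-}(p,q)\ge\alpha_0d(p,q)\iff p\in V(q,\st(\tau_-),\alpha_0).
\]
\end{lem}

\begin{proof}
By (S3), some maximal flat contains $p$ and $q$ and has $\tau_+$, or equivalently $\tau_-$, in its boundary. In any such flat we have $\Lambda_{\tau_-}^+=-\Lambda_{\tau_+}^+$. Write $q=e^Ap$, so that $p=e^{-A}q$. By \eqref{norm}, $\gamma_{\tau_-}(p,q)=\min\{\alpha(A)\mid\alpha\in\Lambda_{\tau_+}^+\}$. So each of the three conditions says that this minimum is at least $\alpha_0|A|_p$.
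\end{proof}

\subsection{Angles and defects along a regular segment}

Let $\ang_p(\tau,\tau')\in[0,\pi/2]$ be the $B_p$-angle between the lines $\R v_\tau$ and $\R v_{\tau'}$. It satisfies the triangle inequality and is unchanged when $S_p$ is applied to both simplices. Define the \textit{defect} of $\tau$ from $p$ to $q$ by
\[
\dft_\tau(p,q)=\sup_{g\in G}\log\frac{|v_{g\tau}|_q}{|v_{g\tau}|_p}-\log\frac{|v_\tau|_q}{|v_\tau|_p}.
\]
By \eqref{lipschitz}, the defect is $\sqrt{2c_0}$-Lipschitz in each of $p$ and $q$.

\begin{lem}\label{contraction}
Let $\tau,\tau'$ be simplices of the same type, let $p\in V(q,\st(\tau'),\alpha_0)$ with $p\ne q$, and put $s=\alpha_0d(p,q)$. Then
\begin{enumerate}
\item $\dft_\tau(p,q)\le-\log\cos\ang_p(\tau,\tau')$,
\item $\sin\ang_q(\tau,\tau')\le\exp(\dft_\tau(p,q)-s)$,
\item $\gamma_\tau(p,q)\ge s+\log\cos\ang_p(\tau,\tau')$.
\end{enumerate}
\end{lem}

\begin{proof}
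Write $p=e^Aq$ as in the definition of the cone, so that $\alpha(A)\ge s$ for all $\alpha\in\Lambda_{\tau'}^+$. The element $A$ acts symmetrically for both $B_p$ and $B_q$, and $|v|_q=|e^Av|_p$. The vector $w=v_{\tau'}$ is an eigenvector of $A$; call its eigenvalue $\mu$.

Let $E\subset\ext$ be the $\mfg$-submodule generated by $w$. Since $G$ is connected, $E$ contains $v_{g\tau'}$ for every $g\in G$, and in particular $v_\tau$. By (S1), $\mfq_{\tau'}$ preserves $\R w$ and $\mfg=\mfn_{S_q\tau'}\oplus\mfq_{\tau'}$. The Poincar\'e--Birkhoff--Witt theorem therefore shows that $E$ is spanned by $w$ and the vectors $Y_1\cdots Y_iw$, where $i\ge1$ and each factor lies in some $\mfg_{-\alpha}$ with $\alpha\in\Lambda_{\tau'}^+$. When nonzero, these are eigenvectors of $A$ with eigenvalue at most $\mu-s$. So every $v\in E$ splits as $v=v_1+v_2$, orthogonally at both $p$ and $q$, with $v_1\in\R w$ and
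\[
|v_1|_q=e^{\mu}|v_1|_p,\qquad |v_2|_q\le e^{\mu-s}|v_2|_p .
\]
In particular, the supremum in the definition of the defect equals $\mu$. For $v=v_\tau$ this means that $|v|_q=e^{\mu-\dft_\tau(p,q)}|v|_p$. Parts 1 and 2 now follow from
\[
|v|_q\ge|v_1|_q=e^{\mu}\cos\ang_p(\tau,\tau')\,|v|_p
\qquad\text{and}\qquad
\sin\ang_q(\tau,\tau')\,|v|_q=|v_2|_q\le e^{\mu-s}|v|_p .
\]

For part 3, let $\Pi\colon\mfg\to\mfn_{\tau'}$ be the projection along $\mfg_0$ and the remaining root spaces. It is orthogonal at both $p$ and $q$. With respect to $B_p$, the singular values of $\Pi|_{\mfn_\tau}$ are at most $1$ and their product is $\cos\ang_p(\tau,\tau')$, so each is at least this cosine. Hence for $U\in\mfn_\tau$,
\[
|U|_q\ge|\Pi U|_q\ge e^{s}|\Pi U|_p\ge e^{s}\cos\ang_p(\tau,\tau')\,|U|_p .\qedhere
\]
\end{proof}

\subsection{A small angle puts a point near the parallel set}

\begin{lem}\label{parallel}
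Suppose that $\tau_+$ and $S_q\tau_-$ have type $\tau_{mod}$ and that $\phi=\ang_q(S_q\tau_-,\tau_+)<\pi/2$. Then $\tau_-$ and $\tau_+$ are antipodal, and
\[
d(q,P(\tau_-,\tau_+))\le\frac{\tan\phi}{\sqrt2\,\alpha_0}.
\]
\end{lem}

\begin{proof}
Write $v_\pm=v_{\tau_\pm}$. Since $\vartheta_qv_-$ spans the line of $S_q\tau_-$,
\[
\cos\phi=\frac{|B(v_-,v_+)|}{|v_-|_q\,|v_+|_q}.
\]
Thus $B$ pairs $\mfn_{\tau_-}$ and $\mfn_{\tau_+}$ nondegenerately. In a maximal flat given by (S2), this forces $\Lambda_{\tau_-}^+=-\Lambda_{\tau_+}^+$. So the simplices are antipodal.

Let $p$ be the point of $P(\tau_-,\tau_+)$ nearest to $q$, and assume $p\ne q$. Below, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $B_p$. By (S3), $q=e^Xp$ with $X=U-\vartheta_pU$ and $U\in\mfn_{\tau_+}$, and $d(p,q)=\sqrt2\,|U|$. Extend $U_1=U/|U|$ to an orthonormal basis $U_1,\dots,U_{c_0}$ of $\mfn_{\tau_+}$ and put $v=U_1\wedge\dots\wedge U_{c_0}$. We may take $v_+=v$ and $v_-=\vartheta_pv$. Then $|B(v_-,v_+)|=1$ and $|v_\pm|_q=|e^{\mp X}v|$. Let $a_i$ be the coordinates of $v$ in an orthonormal eigenbasis of $X$, and let $\mu_i$ be the eigenvalues. Symmetrizing in $i,j$ and using $\cosh 2t\ge1+2t^2$, we get
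\[
1+\tan^2\phi=|e^Xv|^2\,|e^{-X}v|^2=\sum_{i,j}a_i^2a_j^2\cosh 2(\mu_i-\mu_j)\ge1+4\left(|Xv|^2-\langle Xv,v\rangle^2\right).
\]
So $\tan\phi\ge2|\langle Xv,v'\rangle|$ for every unit vector $v'$ orthogonal to $v$.

Choose a unit vector $A\in\mfp_p$ with $e^Ap\in V(p,\st(\tau_+),\alpha_0)$. Then $A$ is orthogonal to $\mfn_{\tau_+}$, so $v'=A\wedge U_2\wedge\dots\wedge U_{c_0}$ is a unit vector orthogonal to $v$. Expand $Xv$ by the Leibniz rule. Every term but the first has the factor $U_1$ and is therefore orthogonal to $v'$. Since $[A,\vartheta_pU]\in\mfn_{\tau_-}$ is orthogonal to $U_1$, we obtain
\[
\langle Xv,v'\rangle=\langle[X,U_1],A\rangle=\langle U_1,[X,A]\rangle=-\langle U_1,[A,U]\rangle\le-\alpha_0|U| .
\]
Hence $\tan\phi\ge2\alpha_0|U|=\sqrt2\,\alpha_0\,d(p,q)$.
\end{proof}

\section{Quantified local-to-global principle}\label{section local to global}

We first treat a widely spaced sequence in which any three consecutive points lie near a diamond. Theorem \ref{main} then follows by taking every $k$th point.

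\subsection{From consecutive triples to a single diamond}

\begin{prop}\label{triples}
Let $\ell$ satisfy \eqref{ell}. Let $z_0,\dots,z_N\in\X$, with $N\ge1$, satisfy $d(z_j,z_{j+1})\ge\ell$ for $0\le j<N$, and put $z_{-1}=z_0$ and $z_{N+1}=z_N$. Suppose that for each $0\le j\le N$ there are a diamond $\diamondsuit_{\alpha_0}(p_j,r_j)$ and a point $q_j$ in it such that
\[
d(p_j,z_{j-1})\le D,\qquad d(q_j,z_j)\le D,\qquad d(r_j,z_{j+1})\le D .
\]
Then there are points $y_0,\dots,y_N$ with $d(y_j,z_j)\le D+\frac12$ such that $d(y_0,y_N)\ge N\alpha_{new}\ell/\kappa_0$ and every $y_j$ lies in the diamond $\diamondsuit_{\alpha_{new}}(y_0,y_N)$.
\end{prop}

\begin{proof}
Let $\tau_j^\pm$ be the simplices of the $j$th diamond, and put $\tau_-=\tau_0^-$ and $\tau_+=\tau_N^+$. Define $\epsilon\in(0,\pi/2)$ by $\sin\epsilon=\alpha_0/4$. Since $\alpha_0<1$,
\[
\cos\epsilon\ge\frac45,\qquad \cos\epsilon\ge e^{-\alpha_0},\qquad 2\epsilon<\frac{\pi}{2},\qquad \tan2\epsilon\le\frac{\alpha_0}{\sqrt2}.
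\]

Step 1: Propagation. We claim that for all $0\le j\le N$,
\begin{equation}\label{propagation}
\ang_{q_j}(\tau_-,\tau_j^-)\le\epsilon\qquad\text{and}\qquad\ang_{q_j}(\tau_+,\tau_j^+)\le\epsilon .
\end{equation}
The first inequality is trivial for $j=0$. Assume it for some $j<N$. The segments $q_jr_j$ and $p_{j+1}q_{j+1}$ have length at least $\ell-2D>0$, and their corresponding endpoints are within $2D$ of each other. We have $q_j\in V(r_j,\st(\tau_j^-),\alpha_0)$ by the definition of a diamond, and $p_{j+1}\in V(q_{j+1},\st(\tau_{j+1}^-),\alpha_0)$ by Lemma \ref{cones}. The Lipschitz property of the defect and Lemma \ref{contraction}.1 give
\[
\dft_{\tau_-}(p_{j+1},q_{j+1})\le\dft_{\tau_-}(q_j,r_j)+4\sqrt{2c_0}\,D\le-\log\cos\epsilon+4\sqrt{2c_0}\,D .
\]
By Lemma \ref{contraction}.2 and the first term of the maximum in \eqref{ell},
\[
\sin\ang_{q_{j+1}}(\tau_-,\tau_{j+1}^-)\le\frac{\exp\left(4\sqrt{2c_0}\,D-\alpha_0(\ell-2D)\right)}{\cos\epsilon}\le\frac{\alpha_0}{5\cos\epsilon}\le\sin\epsilon .
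\]
This completes the induction. The second inequality is the same statement for the reversed sequence.

Step 2: The parallel set. Since $S_{q_j}\tau_j^-=\tau_j^+$, the inequalities \eqref{propagation} give $\ang_{q_j}(S_{q_j}\tau_-,\tau_+)\le2\epsilon$. By Lemma \ref{parallel}, the simplices $\tau_\pm$ are antipodal and there are points $y_j\in P(\tau_-,\tau_+)$ with $d(q_j,y_j)\le\frac12$. In particular $d(y_j,z_j)\le D+\frac12$.

Step 3: The diamond. For $j<N$ put $d_j=d(q_j,r_j)\ge\ell-2D$. Lemma \ref{contraction}.3 and \eqref{propagation} give $\gamma_{\tau_-}(q_j,r_j)\ge\alpha_0(d_j-1)$. Moreover $d(q_j,y_j)+d(r_j,y_{j+1})\le2D+1$. Using the Lipschitz property of $\gamma_{\tau_-}$ and then the second term of the maximum in \eqref{ell}, we get
\[
\gamma_{\tau_-}(y_j,y_{j+1})\ge\alpha_0(d_j-1)-\kappa_0(2D+1)\ge\alpha_{new}(d_j+2D+1)\ge\alpha_{new}\max\{d(y_j,y_{j+1}),\ell\}.
\]
By \eqref{superadditive} and the triangle inequality, it follows that
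\[
\gamma_{\tau_-}(y_i,y_j)\ge\alpha_{new}\,d(y_i,y_j)\quad\text{for } i\le j,\qquad\text{and}\qquad \kappa_0\,d(y_0,y_N)\ge\gamma_{\tau_-}(y_0,y_N)\ge N\alpha_{new}\ell .
\]
So $y_0\ne y_N$, and Lemma \ref{cones} places each $y_j$ in both $V(y_0,\st(\tau_+),\alpha_{new})$ and $V(y_N,\st(\tau_-),\alpha_{new})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x_n)$ be the sequence and fix $n\le m$. Cutting $[n,m]$ into $\lceil(m-n)/L\rceil$ intervals of length at most $L$ gives $d(x_n,x_m)\le c_3'(m-n)+c_4'$. It remains to find a diamond for $x_n,\dots,x_m$ and to prove the lower bound
\begin{equation}\label{lower}
d(x_n,x_m)\ge\frac{m-n-k}{c_1'}-2D' .
\end{equation}
If $m-n<k$, the local hypothesis provides the diamond and \eqref{lower} is trivial.

Otherwise let $N=\lfloor(m-n)/k\rfloor\ge1$. Choose a progression of integers $t_j=t_0+jk$, $0\le j\le N$, in $[n,m]$ with $t_0-n\le k/2$ and $m-t_N\le k/2$. Put $z_j=x_{t_j}$. Then $d(z_j,z_{j+1})\ge k/c_1-c_2\ge\ell$. Since $L\ge2k$, the local Morse property provides the diamonds required by Proposition \ref{triples}. Let $y_0,\dots,y_N$ be the resulting points.

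Each integer $i\in[n,m]$ is within $k/2$ of some $t_j$, and then
\[
d(x_i,y_j)\le\frac{c_3k}{2}+c_4+D+\frac12=D' .
\]
We may take $j=0$ for $i=n$ and $j=N$ for $i=m$. So $\diamondsuit_{\alpha_{new}}(y_0,y_N)$ is the required diamond. Finally, $d(x_n,x_m)\ge d(y_0,y_N)-2D'\ge Nk/c_1'-2D'$, which gives \eqref{lower}.
\end{proof}

\section{Applications of the formula for the scale}\label{section applications}

\subsection{Comparison with the earlier constants}

Let $D\ge1$, and take parameters satisfying the hypotheses of \cite[Theorem 5.6]{Rie25}, which yields the scale $3k$. We check that Theorem \ref{main} applies with the same $k$ and gives a conclusion at least as strong. (For $D<1$ we make no comparison of constants.)

Those hypotheses involve a length $l$, a spacing $s$, a number $\delta>0$, and the regularity $\zeta_0\le\kappa_0$ of a unit vector in $\tau_{mod}$. Assumptions 1 and 2 of \cite[Theorem 5.1]{Rie25} and assumptions 1, 3, 4 and 5 of \cite[Theorem 5.4]{Rie25} imply
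\[
k\ge c_1(2l+c_2),\qquad l\ge2D+\frac{2(\kappa_0+\alpha_0)D}{\alpha_0-\alpha_{new}},\qquad l\ge\frac{10\pi D}{\alpha_0\zeta_0},\qquad \frac{\log4}{\alpha_0}\le s\le\frac{2\alpha_0l}{\kappa_0}.
\]
The formula $B(A,A')=\sum_\alpha(\dim\mfg_\alpha)\alpha(A)\alpha(A')$ on $\mfa$ gives $2c_0\zeta_0^2\le1$ and $2c_0\zeta_0\alpha_0\le1$.

Put $\ell=2l$. The second inequality above takes care of the second term in \eqref{ell}. The third and fourth take care of the first term, because
\[
2\alpha_0D+4\sqrt{2c_0}\,D+\log\frac{5}{\kappa_0}\le\frac{11D}{\zeta_0}\le\alpha_0l
\qquad\text{and}\qquad
\log\frac{\kappa_0}{\alpha_0}\le\frac{\kappa_0\log2}{\alpha_0}\le\alpha_0l .
\]
So Theorem \ref{main} applies for every $L\ge2k$.

The conclusion in \cite{Rie25} has the same $c_3'$ and $c_4'$, and its lower bound has the form \eqref{lower}. It has $c_3k+\frac32c_4+\delta$ in place of $D'$ and $2\alpha_{new}\zeta_0c_0(s-2\delta)/k$ in place of $1/c_1'$. If the sequence has more than $k$ terms, then $c_3k+c_4\ge\ell\ge2D+1$, so the first of these numbers is at least our $D'$. The second is at most $\alpha_{new}\ell/(\kappa_0k)$, which is our $1/c_1'$.

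\subsection{Two examples in $\SL(3,\R)$}

In \cite[Section 6]{Rie25} the principle is applied to perturbations of a free group and of a closed surface group in $\SL(3,\R)$. In both cases $\tau_{mod}$ is a chamber, $\kappa_0=1/\sqrt3$, $c_0=3$ and $\alpha_0=1/(2\sqrt3)$. The table lists the other parameters used there, together with the smallest scale that Theorem \ref{main} gives for them.

\begin{center}
\begin{tabular}{l|cccc|rr}
 & $D$ & $c_1$ & $c_2$ & $\alpha_{new}$ & $L$ in \cite{Rie25} & $L$ in Theorem \ref{main}\\ \hline
free group & $3.28$ & $1$ & $0.1$ & $0.95\,\alpha_0$ & $33{,}602$ & $1{,}042$\\
surface group & $173$ & $1$ & $11$ & $0.5\,\alpha_0$ & $2{,}200{,}000$ & $12{,}478$
\end{tabular}
\end{center}

These scales are still too large for exhaustive computation in a group. For certifying a particular projective Anosov subgroup, the specialized criterion of \cite{Rie24} remains the practical tool.

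\end{document}
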